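\documentclass[leqno,12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\ddc}{dd^c}
\newcommand{\dbar}{\overline\partial}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Sharp quantitative rigidity of Julia sets\\ for H\'enon type maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Dinh and Sibony, the Green current of a H\'enon type map is the only positive $\ddc$-closed current of mass 1 on the filled Julia set. We give the optimal quantitative form of this theorem. A positive current of mass 1 on this set, whose $\ddc$ has mass $\epsilon$, lies within $O(\epsilon\log^2\epsilon)$ of the Green current. This bound is attained when the map has an attracting cycle, and it improves to $O(\epsilon)$ when the map expands volume. We deduce the sharp error term for Nevanlinna currents. For closed currents on the Julia set, we also replace positivity by a growth condition.
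\end{abstract}

\noindent
{\bf Classification AMS 2020:} 37F80, 32H30, 32H50, 32U40.

\tableofcontents

\section{Introduction}

This paper studies the stability of a uniqueness theorem in complex dynamics. Let $f$ be a H\'enon type map of $\C^2$, that is, a finite composition of maps $(z,w)\mapsto(p(z)+cw,z)$ with $\deg p\geq2$ and $c\neq0$. Let $d$ be its degree, $a$ its constant Jacobian determinant and $G^+$ its Green function. The set $K_+=\{G^+=0\}$ consists of the points with bounded forward orbit.

Forn\ae ss and Sibony proved that the Green current $T_+=\ddc G^+$ is the only positive closed $(1,1)$-current of mass 1 on $\overline K_+\subset\P^2$ \cite{FS1}. Dinh and Sibony extended this to positive $\ddc$-closed currents \cite[Th.~6.5]{DS}. By compactness, a positive current $S$ of mass 1 on $\overline K_+$ is therefore close to $T_+$ when $\ddc S$ is small. The theorem is applied in this form, but compactness gives no estimate.

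We show that if $\ddc S$ is a measure of mass at most $\epsilon\leq1/2$, then
$$|\langle S-T_+,\varphi\rangle|\leq C\,\epsilon\,(\log\epsilon)^2\,\|\varphi\|_{\Cc^2}$$
for every test form $\varphi$, where $C$ depends only on $f$ (Theorem \ref{th_stable}). It is enough that $S$ be supported on the closure of $\{G^+\leq\epsilon\}$. The bound, including the square of the logarithm, is optimal for every map with an attracting cycle. When $|a|>1$ the logarithmic factor can be removed, and the resulting bound is optimal too. The theorem of Dinh and Sibony is the limit case $\epsilon\to0$.

Take for instance an entire curve $\phi:\C\to K_+$, such as a stable manifold, with Nevanlinna characteristic $T(r)$. Its Nevanlinna currents tend to $T_+$ by \cite{DS}. We obtain, for every $\Cc^2$ form $\varphi$ and with no exceptional set of radii,
$$\int_\C\log^+\frac{r}{|\xi|}\,\phi^*(\varphi)=T(r)\langle T_+,\varphi\rangle+O\big(\log^2T(r)\big).$$
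This error term is attained by an entire curve for a quadratic H\'enon map. When $|a|>1$ the error is $O(1)$, as in the first main theorem, although $\varphi$ need not be closed.

These results come from an equidistribution estimate (Theorem \ref{th_equi}). The convergence of normalized pull-backs of non-closed currents goes back to Bedford and Smillie \cite{BS}. For general positive currents whose $\ddc$ is a measure it is proved, with no speed, in \cite[Cor.~6.8]{DS}. We obtain the speed $n^2d^{-n}$, which is sharp. For $\ddc$-closed currents we obtain $nd^{-n}$, the speed found for closed currents in \cite[Th.~6.6]{DS}.

Two tools are borrowed. One is the energy of Forn\ae ss and Sibony \cite{FS2}, which attaches a square integrable $(2,0)$-form to a positive $\ddc$-closed current. The other is the invariance of the $L^2$ norm of such forms under $f$, on which the proof in \cite{DS} rests. To use them, we subtract a solution of a $\ddc$-equation from the current and from the test form at every step of the iteration. The sharp power of $n$ depends on the choice of these solutions. When $|a|<1$, the part living at scale $\exp(-c2^l)$ is transported by $f$ and is renewed only once every $2^l$ steps. The errors due to the renewals are then almost orthogonal.

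We also examine the other hypothesis of the uniqueness theorem, positivity. A closed $(1,1)$-current of order 0 on $\partial K_+$, with mass at most $r^{2+o(1)}$ on the ball of radius $r$, is a multiple of $T_+$ (Theorem \ref{th_signed}). The same statement for $\ddc$-closed currents is false.

Section \ref{s_energy} contains estimates on $\P^2$ which involve no dynamics, and Section \ref{s_Henon} adapts them to $f$. The main theorem is proved in Section \ref{s_Green}. Its optimality and the application to entire curves occupy Section \ref{s_sharp}. Section \ref{s_signed}, on currents without a sign, can be read separately.

For the rigidity of positive closed currents in higher dimension and on level sets of $G^+$, see Dinh--Sibony \cite{DS2} and Vigny \cite{V}. Other quantitative results concern the decay of correlations \cite{BD,D}, periodic points \cite{dTDK}, and closed currents on compact K\"ahler manifolds \cite{BBR}. Here we work only in $\C^2$.

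\section{Energy of positive currents on $\P^2$} \label{s_energy}

This section extends the energy estimate of \cite{FS2} to currents which are not $\ddc$-closed. Let $\omega$ be the Fubini--Study form, with $\int\omega^2=1$, and let $\ddc=\frac{i}{\pi}\partial\dbar$. The mass of a current of order 0 is denoted by $\|\cdot\|$ and normalized so that $\|S\|=\langle S,\omega\rangle$ for positive $(1,1)$-currents. Measures are real and signed, and densities refer to $\omega^2$ unless otherwise stated. The sign $\lesssim$ means an inequality up to a constant factor. When $\ddc S$ is a measure, put
$$\|S\|_N:=\|S\|+N\|\ddc S\|.$$

\medskip\noindent
{\bf $\bullet$ Two regularizations.}
For $0<\delta<1$, choose a smooth probability measure on ${\rm PU}(3)$ which is invariant under inversion, is supported within distance $\delta$ of the identity, and has density $O(\delta^{-8})$. Let $S_\delta$ be the average of the images of $S$ with respect to this measure. It is smooth. The operation is self-adjoint, commutes with $\ddc$, preserves positivity and does not increase the mass. We have $\|S_\delta\|_\infty\lesssim\delta^{-8}\|S\|$, and locally $|\varphi_\delta-\varphi|\lesssim\delta\|\varphi\|_{\Cc^1}$ for $\Cc^1$ forms.

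For measures and small $\delta$ we also use a radial regularization. Let $\vartheta_\delta(x,y)$ be a smooth function of $r=\dist(x,y)$ which vanishes for $r\geq\delta$, with $0\leq\vartheta_\delta\lesssim\delta^{-4}$ and $\int\vartheta_\delta(\cdot,y)\omega^2=1$. We look for a radial function $k_\delta(\cdot,y)$ such that $\ddc k_\delta\wedge\omega$ equals $\vartheta_\delta\omega^2$ minus the Dirac mass at $y$. This means that its flux through the sphere of radius $r$ is $\int_{B(y,r)}\vartheta_\delta\omega^2-1\in[-1,0]$. So there is a solution vanishing for $r\geq\delta$, with $0\leq k_\delta\lesssim r^{-2}$ and $|\nabla k_\delta|\lesssim r^{-3}$. Put
$$R_\delta\mu:=\Big(\int\vartheta_\delta(\cdot,y)d\mu(y)\Big)\omega^2,\qquad
Q_\delta\mu:=-\Big(\int k_\delta(\cdot,y)d\mu(y)\Big)\omega.$$
Both are supported within distance $\delta$ of the support of $\mu$, and
\begin{equation}\label{e_RQ}
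\begin{gathered}
\ddc Q_\delta\mu=\mu-R_\delta\mu,\qquad \|R_\delta\mu\|\leq\|\mu\|,\qquad \|R_\delta\mu\|_\infty\lesssim\delta^{-4}\|\mu\|,\\
\|Q_\delta\mu\|\lesssim\delta^2\|\mu\|,\qquad \|Q_\delta\mu\|_{L^{3/2}}\lesssim\|\mu\|.
\end{gathered}
\end{equation}
The form $Q_\delta\mu$ is smooth wherever $\mu$ is. Its $\Cc^1$ norm on a set is bounded by a constant times the sup norm of the density of $\mu$ on the $\delta$-neighbourhood of that set.

\medskip\noindent
{\bf $\bullet$ The $(2,0)$-form of a current.}
Let $S$ be a real $(1,1)$-current. By Hodge theory there are a unique distribution $g_S$ of mean 0 and a unique $(2,0)$-current $\eta_S$ such that
$$\ddc g_S\wedge\omega=\ddc S,\qquad \dbar\eta_S=-\partial(S-g_S\omega).$$
Put $\tau_S:=\partial^*\mathbb G\eta_S$, where $\mathbb G$ is the Green operator of the $\partial$-Laplacian. Then $\partial\tau_S=\eta_S$. The maps $S\mapsto\eta_S$ and $\eta_S\mapsto\tau_S$ are classical pseudo-differential operators of orders 0 and $-1$. Recall that such operators have smooth kernels off the diagonal, and that those of order 0 are bounded on $L^q$, $1<q<\infty$, and on $\Cc^{1/2}$, see \cite[Ch.~13]{T}.

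If $\ddc S=0$, then $S-\dbar\tau_S-\partial\overline\tau_S$ is closed. Hence there is a real distribution $u$ with
\begin{equation}\label{e_decomp}
S=\langle S,\omega\rangle\omega+(d\alpha)^{1,1},\qquad \alpha:=d^cu+\tau_S+\overline\tau_S,\qquad (d\alpha)^{2,0}=\eta_S.
\end{equation}
Both $u$ and $\tau_S$ are smooth wherever $S$ is. On any compact complex surface, if $\alpha,\alpha'$ are smooth real 1-forms and $\gamma$ is a smooth closed $(1,1)$-form, then $\int d\alpha\wedge(\gamma+d\alpha')=0$. In other words,
\begin{equation}\label{e_Stokes}
\int(d\alpha)^{1,1}\wedge\big(\gamma+(d\alpha')^{1,1}\big)=-2\Re\int(d\alpha)^{2,0}\wedge\overline{(d\alpha')^{2,0}}.
\end{equation}
We write $(\eta,\eta'):=\int\eta\wedge\overline{\eta'}$ for the $L^2$ product of $(2,0)$-forms.

\begin{lemma}\label{l_energy}
Let $S,S'$ be positive $(1,1)$-currents whose $\ddc$ are measures. Let $N\geq1$ and $\delta=e^{-N}$. Then
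$$\|\eta_{S_\delta}\|_{L^2}\lesssim\|S\|_N\qquad\text{and}\qquad\int S_\delta\wedge S'_\delta\lesssim\|S\|_N\|S'\|_N.$$
\end{lemma}
\begin{proof}
In a chart centered at $x$, with coordinates $\zeta$, multiply $\log(\|\zeta\|^2+r^2)$ by a fixed cut-off function. The $\ddc$ of the product is bounded below by $cr^{-2}{\bf 1}_{B(x,r)}\omega-C\omega$, with $c>0$. Pairing with $S$ gives, for $r\leq1/2$,
\begin{equation}\label{e_Jensen}
\int_{B(x,r)}S\wedge\omega\lesssim r^2\big(\|S\|+|\log r|\,\|\ddc S\|\big).
\end{equation}
Apply this to $S_\delta$ on the $O(N)$ dyadic shells of radii at least $\delta^4$, and use the sup norm of $S_\delta$ on $B(x,\delta^4)$. We get $\int\dist(x,\cdot)^{-2}S_\delta\wedge\omega\lesssim N\|S\|_N$.

Let $g,\eta$ and $g',\eta'$ be attached to $S_\delta$ and $S'_\delta$. The Green kernel of the Laplacian is $O(\dist^{-2})$, so
$$\Big|\int g'S_\delta\wedge\omega\Big|\lesssim\|\ddc S'\|\,N\|S\|_N\leq\|S\|_N\|S'\|_N.$$
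Formulas \eqref{e_decomp} and \eqref{e_Stokes}, applied to $S_\delta-g\omega$ and $S'_\delta-g'\omega$, give
$$\int S_\delta\wedge S'_\delta+2\Re(\eta,\eta')+\int gg'\omega^2=\|S\|\|S'\|+\int(gS'_\delta+g'S_\delta)\wedge\omega.$$
The right side is $O(\|S\|_N\|S'\|_N)$. When $S'=S$, the three terms on the left are non-negative, so $\|\eta\|_{L^2}+\|g\|_{L^2}\lesssim\|S\|_N$. The second estimate now follows from the same identity and the Cauchy--Schwarz inequality.
\end{proof}

\noindent
{\bf $\bullet$ Extension through a point.}
The next lemma belongs to the classical extension theory of positive currents, see \cite{DEE}. We include a proof.

\begin{lemma}\label{l_ext}
Let $S$ be a positive $(1,1)$-current on $\P^2\setminus\{x\}$ such that $\nu:=\ddc S$ is a finite measure. Then $S$ has finite mass and its extension $\widetilde S$ by $0$ satisfies $\|\ddc\widetilde S\|\leq2\|\nu\|$.
\end{lemma}
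\begin{proof}
Use coordinates $\zeta$ centered at $x$. Let $v>0$ be smooth and p.s.h. on a small closed ball around $x$, and let $\chi\geq0$ be a cut-off function in this ball, equal to 1 near $x$. Choose $h$ smooth, convex and increasing, equal to 0 near $-\infty$, with $h(s)=s$ for $s\geq\frac12\min v$. The functions $v_t:=h(v+t\log\|\zeta\|)$ are smooth, p.s.h., uniformly bounded and zero near $x$. As $t\downarrow0$ they tend smoothly to $v$ off $x$. Since $\langle S,\ddc(\chi v_t)\rangle=\int\chi v_td\nu$, Fatou's lemma gives
$$\int_{\P^2\setminus\{x\}}S\wedge\ddc(\chi v)\leq\int\chi v\,d\nu.$$
The choice $v=1+\|\zeta\|^2$ shows that the mass is finite.

The distribution $D:=\ddc\widetilde S-\nu$ is supported at $x$, and $D(v)\leq0$ for every $v$ as above. Taking $v=1+\ell$ with $\ell$ an arbitrary real linear form gives $D(\ell)=0$. If $v=O(\|\zeta\|^2)$ is smooth, then $D(v)=D(\chi(\zeta/r)v)$ tends to 0 with $r$, because $\widetilde S$ has no mass at $x$. So $D$ is a multiple of the Dirac mass, and $D(1)=-\int d\nu$.
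\end{proof}

\section{Horizontal and vertical currents for H\'enon type maps} \label{s_Henon}

In this section we localize the preceding estimates and solve the $\ddc$-equation along an orbit of $f$. The facts recalled first can be found in \cite[Sections 5 and 6]{DS}.

\medskip\noindent
{\bf $\bullet$ Behaviour at infinity.}
The indeterminacy points $I_+$ of $f$ and $I_-$ of $f^{-1}$ are the points at infinity of the $w$-axis and of the $z$-axis. The map $f$ is a holomorphic self-map of $\P^2\setminus I_+$, and it sends the line at infinity $L_\infty$ to the super-attracting fixed point $I_-$. We have $G^+\circ f=d\cdot G^+$, and the closure of $\{G^+\leq c\}$ meets $L_\infty$ only at $I_+$. Moreover $T_+=\omega+\ddc g^+$, where $g^+:=G^+-\frac12\log(1+|z|^2+|w|^2)$ is continuous off $I_+$ and smooth near $I_-$. All this holds for $f^{-1}$ with the signs exchanged. So does everything in this section, and a prime will denote the objects built from $f^{-1}$.

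If $S$ has compact support in $\P^2\setminus I_-$, put $f^*S:=(f^{-1})_*S$. This operation commutes with $\ddc$ and does not increase the mass of measures. If $S$ and $\ddc S$ have order 0, put
$$\langle S,T_-\rangle:=\langle S,\omega\rangle+\langle\ddc S,g^-\rangle.$$
Off $I_-$, the form $(f^{-1})^*\omega-d\cdot\omega$ is the $\ddc$ of the smooth function $d\cdot g^--g^-\circ f^{-1}$. Hence
\begin{equation}\label{e_inv}
\langle f^*S,T_-\rangle=d\,\langle S,T_-\rangle,\qquad\text{and likewise}\qquad\langle f_*\Phi,T_+\rangle=d\,\langle\Phi,T_+\rangle
\end{equation}
for $\Phi$ compactly supported in $\P^2\setminus I_+$.

In suitable coordinates centered at $I_\pm$, the balls $W_r^\pm$ of radius $r\leq10$ satisfy
$$f(W^-_r)\subset W^-_{r/2}\qquad\text{and}\qquad f^{-1}(W^+_r)\subset W^+_{r/2}.$$
We can take $W^\pm_{10}$ disjoint and as small as we wish. Put $X^\pm_r:=\P^2\setminus W^\pm_r$. Then $f(X_r^+)\subset X_r^+$ and $f^{-1}(X_r^-)\subset X_r^-$. The compact set $f(X^+_r)$ meets $L_\infty$ only at $I_-$, and $f^{-1}(X_r^-)$ meets it only at $I_+$. By cutting off a local potential of $\omega$, we get a smooth real closed form $\omega_0$, cohomologous to $\omega$, which vanishes on $W_8^+$.

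\begin{definition}\rm
A real $(1,1)$-current $\Phi$ of order 0 is {\it horizontal} if it is supported in $X_5^+$ and is of class $\Cc^1$ off $I_-$. We then put $|\Phi|:=\|\Phi\|+\|\Phi\|_{\Cc^1(X_2^-)}$. We say that $\Phi$ is {\it regular} if it is smooth off $I_-$. {\it Vertical} currents are defined by exchanging the signs.
\end{definition}

The operator $f_*$ preserves horizontal currents and agrees with $(f^{-1})^*$ off $I_-$. Fix $M>1$ such that $f_*$ multiplies $\|\Phi\|$ and $|\Phi|$ by at most $M$. We require the same for the sup norm on $X_1^-$ of the density of a measure supported in $X_5^+$. If $\Phi'$ is vertical, then $\Phi\wedge\Phi'$ is a continuous form and $\int f_*\Phi\wedge\Phi'=\int\Phi\wedge f^*\Phi'$.

\medskip\noindent
{\bf $\bullet$ Action on $(2,0)$-forms.}
The operator $U:=f_*$ is unitary on $L^2$ forms of bidegree $(2,0)$. For $\eta=h\,dz\wedge dw$, let $\|\eta\|_{L^q(\C^2)}$ be the norm of $h$ for the Lebesgue measure. Since $U$ replaces $h$ by $a^{-1}h\circ f^{-1}$, H\"older's inequality gives
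\begin{equation}\label{e_Holder}
|(U^m\eta,\eta')|\lesssim|a|^{-m/3}\|\eta\|_{L^3(\C^2)}\|\eta'\|_{L^{3/2}(\C^2)},\qquad m\in\Z.
\end{equation}
If $\eta$ is bounded on $\P^2$, then $|h|\lesssim\|\eta\|_\infty(1+|z|+|w|)^{-3}$, and this function belongs to $L^3\cap L^{3/2}$. As we may exchange $\eta$ and $\eta'$, we get
\begin{equation}\label{e_decay}
|(U^m\eta,\eta')|\lesssim|a|^{|m|/3}\|\eta\|_\infty\|\eta'\|_\infty\qquad\text{when }|a|<1.
\end{equation}

Fix a smooth real function $\chi$ equal to 0 on $W_4^-$ and to 1 near $X_5^-$. For any real $(1,1)$-current $\Phi$ put
$$\Theta\Phi:=\partial(\chi\tau_\Phi).$$
This is a pseudo-differential operator of order 0, and $\Theta\Phi$ vanishes on $W_4^-$. Therefore, for $1<q<\infty$ and with norms taken on $\P^2$,
\begin{equation}\label{e_Theta}
\|\Theta\Phi\|_\infty\lesssim|\Phi|,\qquad
\|\Theta\Phi\|_{L^q}\lesssim\|\Phi\|+\|\Phi\|_{L^q(X_3^-)},\qquad
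\|\Theta\Phi\|_{L^2}\lesssim\|\eta_\Phi\|_{L^2}.
\end{equation}

\begin{lemma}\label{l_pair}
Let $A$ be horizontal and $B$ vertical. Assume that both are regular and $\ddc$-closed, and that $\langle A,\omega\rangle=0$. Then for $m\geq0$
$$\int(f^m)_*A\wedge B=-2\Re(U^m\Theta A,\Theta'B).$$
\end{lemma}
\begin{proof}
In the decomposition \eqref{e_decomp} of $A$, replace $u$ and $\tau_A$ by $\chi u$ and $\chi\tau_A$. We obtain a smooth form $\widetilde A=(d\widetilde\alpha)^{1,1}$ with $(d\widetilde\alpha)^{2,0}=\Theta A$, and $\widetilde A-A$ is supported in $W_5^-$. Define $\widetilde B$ in the same way near $I_+$.

On $\C^2$, the form $(f^m)_*(\widetilde A-A)$ is supported in $W_5^-$, where $\widetilde B=0$. The form $\widetilde B-B$ is supported in $W_5^+$, where $(f^m)_*A=0$. So the integral equals $\int_{\C^2}(f^m)_*\widetilde A\wedge\widetilde B$. Now apply \eqref{e_Stokes} to the pull-backs of $\widetilde A$ and $\widetilde B$ on a desingularization of the graph of $f^m$.
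\end{proof}

\begin{lemma}\label{l_piece}
Let $P$ be a positive horizontal current with $\|P\|\leq1$, $\|\ddc P\|\leq2$ and $|P|\leq e^N$, $N\geq1$. Let $S$ be a positive vertical current whose $\ddc$ is a measure. Then
$$\|\Theta P\|_{L^2}\lesssim N\qquad\text{and}\qquad\int P\wedge S\lesssim N\|S\|_N.$$
\end{lemma}
\begin{proof}
We may assume that $N$ is large. For $\delta=e^{-N}$, the currents $P-P_\delta$ and $P-(P_\delta)_\delta$ have bounded mass and are uniformly bounded on $X_3^-$. By \eqref{e_Theta}, $\|\Theta P\|_{L^2}\lesssim1+\|\eta_{P_\delta}\|_{L^2}$. Also $\int P\wedge S=\int P_\delta\wedge S_\delta+O(\|S\|)$. Lemma \ref{l_energy} gives both estimates.
\end{proof}

\noindent
{\bf $\bullet$ The $\ddc$-equation along an orbit.}
Fix a small number $\delta_*>0$.

\begin{lemma}\label{l_solve}
Let $\mu$ be a measure of integral $0$, supported in $X_6^+$ and smooth off $I_-$. There is a regular horizontal current $\Lambda\mu=Q_{\delta_*}\mu+\Gamma$, with $\Gamma$ smooth on $\P^2$, such that
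$$\ddc\Lambda\mu=\mu,\qquad\langle\Lambda\mu,T_+\rangle=0,\qquad\|Q_{\delta_*}\mu\|+\|\Gamma\|_{\Cc^1}\lesssim\int\dist(\cdot,I_-)\,d|\mu|.$$
\end{lemma}
\begin{proof}
Call $\sigma$ the last integral. As $\mu$ has integral 0, we can subtract from the kernels $\vartheta_{\delta_*}$ and $k_{\delta_*}$ their values at $y=I_-$. Their gradients are integrable, so $\|Q_{\delta_*}\mu\|\lesssim\sigma$. In the same way, every $\Cc^k$ norm of $R_{\delta_*}\mu$ is $O(\sigma)$, and $|\int g^+d\mu|\lesssim\sigma$.

Solve $\ddc(g\omega)=R_{\delta_*}\mu$ with $g$ of mean 0. The form $g\omega$ is $\ddc$-closed on $W^+_{11/2}$. On slightly smaller balls, the Dolbeault and Poincar\'e lemmas give a $(2,0)$-form $\eta$ with $\dbar\eta=-\partial(g\omega)$, and then a real 1-form $\alpha$ with $d\alpha=g\omega+\eta+\overline\eta$. Their $\Cc^k$ norms are $O(\sigma)$. Take a cut-off function $\chi_0$ supported in these balls and equal to 1 on $W_5^+$. Then
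$$\Gamma:=g\omega-\big(d(\chi_0\alpha)\big)^{1,1}-t\omega_0$$
has the required properties for a suitable constant $t=O(\sigma)$.
\end{proof}

The following construction is the source of the sharp power of the logarithm.

\begin{proposition}\label{p_orbit}
Fix $b\geq1$ and let $n,L$ be integers with $1\leq2^L\leq n<2^{L+1}$. Let $\nu$ be a smooth measure of integral $0$, supported in $X_7^+$, with $\|\nu\|\leq1$ and $\|\nu\|_\infty\leq e^{bn}$. Then there are regular horizontal currents
$$\Psi_i=\Gamma_i+\Phi_i^0+\cdots+\Phi_i^L,\qquad0\leq i\leq n,$$
with the following properties, where $c$ is independent of $n$ and $\nu$.
\begin{enumerate}
\item $\ddc\Psi_i=(f^i)_*\nu$, $\ \langle\Psi_i,T_+\rangle=0$ and $|\Gamma_i|\leq c$.
\item $\Phi_i^l=f_*\Phi_{i-1}^l$ unless $2^l$ divides $i$.
\item Each of $\Phi_i^l$ and $f_*\Phi_i^l$ is a difference of two positive horizontal currents $P$ satisfying
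\begin{equation}\label{e_level}
\|P\|\leq\exp(-2^l),\qquad\|\ddc P\|\leq2,\qquad|P|\leq\exp(c2^l).
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\delta_l:=\exp(-c_02^l)$ with $c_0$ large, and $\mu_i^{L+1}:=(f^i)_*\nu$. We proceed by descending induction on $l=L,\ldots,0$. Write $i=t+s$, where $2^l$ divides $t$ and $0\leq s<2^l$, and define
$$\mu_i^l:=(f^s)_*R_{\delta_l}\mu_t^{l+1},\qquad\Phi_i^l:=(f^s)_*Q_{\delta_l}\mu_t^{l+1}.$$
Property 2 is clear. No multiple of $2^{l+1}$ lies in $(t,i]$, so $\mu_i^{l+1}=(f^s)_*\mu_t^{l+1}$. It follows that
$$\ddc\Phi_i^l=\mu_i^{l+1}-\mu_i^l.$$

All the measures $\mu_i^l$ have integral 0 and mass at most 1, and are smooth off $I_-$. Since $\sum\delta_l$ is small and $f(X_r^+)\subset X_r^+$, they are supported in $X_6^+$. On $X_1^-$, the density of $\mu_t^{l+1}$ is $O(M^{2^{l+1}}\delta_{l+1}^{-4})$ if $l<L$, and is at most $M^ne^{bn}$ in absolute value if $l=L$. In both cases it is bounded by $\exp(O(2^l))$.

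Split $\mu_t^{l+1}$ into its positive and negative parts. By \eqref{e_RQ}, this writes $\Phi_i^l$ and $f_*\Phi_i^l$ as differences of positive currents $P$ with
$$\|P\|\lesssim M^{2^l}\delta_l^2,\qquad\|\ddc P\|\leq2,\qquad|P|\leq M^{2^l}\exp(O(2^l)).$$
This gives property 3 when $c_0$ is large. Finally, put $\Gamma_i:=\Lambda\mu_i^0-t_i\omega_0$, where $t_i:=\langle\sum_l\Phi_i^l,T_+\rangle$. The density of $\mu_i^0$ is uniformly bounded. So is $t_i$, because $\sum_l\Phi_i^l$ has bounded mass and its $\ddc$ is $\mu_i^{L+1}-\mu_i^0$. Property 1 follows.
\end{proof}

\section{Green currents and quantitative rigidity} \label{s_Green}

We now come to the main theorem. The distance between two currents on $\P^2$ is
$$\dist(S,S'):=\sup\big\{|\langle S-S',\varphi\rangle|:\ \|\varphi\|_{\Cc^2}\leq1\big\}.$$

\begin{theorem}\label{th_stable}
For every H\'enon type map $f$ there is a constant $C$ with the following property. Let $0<\epsilon\leq1/2$. Let $S$ be a positive $(1,1)$-current of mass $1$ on $\P^2$, supported on the closure of $\{G^+\leq\epsilon\}$, such that $\ddc S$ is a measure of mass at most $\epsilon$. Then
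$$\dist(S,T_+)\leq C\epsilon(\log\epsilon)^2.$$
If $|a|>1$, then $\dist(S,T_+)\leq C\epsilon$.
\end{theorem}

It will be deduced from the next estimate.

\begin{theorem}\label{th_equi}
For every compact set $F\subset\P^2\setminus I_-$ there is a constant $C$ with the following property. If $S$ is a positive $(1,1)$-current supported on $F$ and $\ddc S$ is a measure, then for $n\geq1$
$$\dist\big(d^{-n}(f^n)^*S,\langle S,T_-\rangle T_+\big)\leq Cd^{-n}\big(n\|S\|+n^2\|\ddc S\|\big).$$
If $|a|>1$, the right side can be replaced by $Cd^{-n}(\|S\|+\|\ddc S\|)$.
\end{theorem}
\begin{proof}
Choose the balls $W_r^\pm$ so that $F\cup\overline K_+\subset X_8^-$. Put $\beta:=\|\ddc S\|$ and
$$E_n(\varphi):=\big\langle(f^n)^*\big(S-\langle S,T_-\rangle T_+\big),\varphi\big\rangle.$$
For $\varphi$ real and smooth with $\|\varphi\|_{\Cc^2}\leq1$, we have to bound $|E_n(\varphi)|$ by a constant times $n\|S\|+n^2\beta$, or times $\|S\|+\beta$ when $|a|>1$. For bounded $n$, including $n=0$, we clearly have $|E_n(\varphi)|\lesssim\|S\|+\beta$.

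\smallskip\noindent
{\it Step 1. Reductions.}
Let $\chi_+$ be a cut-off function supported in $W_8^+$ and equal to 1 on $W_7^+$. Put
$$\varphi_k:=\chi_+(f^{-k})^*\varphi,\qquad\psi_k:=\chi\,(f^{-1})^*\varphi_k-\varphi_{k+1}.$$
As $f^{-k}(W^+_{10})\subset W^+_{10/2^k}$, Cauchy's estimates show that these forms have $\Cc^2$ norm $O(2^{-k})$. The forms $\psi_k$ and $\varphi-\varphi_0$ vanish on $W_7^+$, and
$$E_n(\varphi)=E_n(\varphi-\varphi_0)+\sum_{k=0}^{n-1}E_{n-k-1}(\psi_k)+E_0(\varphi_n).$$
So we may assume that $\varphi$ is supported in $X_7^+$. The current $\omega_0-T_-$ is the $\ddc$ of a function bounded on $X_8^-$, hence $E_n(\omega_0)=O(\beta)$ by \eqref{e_inv}. Subtracting a multiple of $\omega_0$, we may also assume that $\langle T_+,\varphi\rangle=0$. Then
$$E_n(\varphi)=\langle S,(f^n)_*\varphi\rangle.$$

Replacing $S$ by $f^*S$ and $n$ by $n-1$, we may assume that $S$ is supported in $f^{-1}(X_8^-)$. Next, replace $S$ by $S_\delta$, where $\delta=e^{-b_0n}$ and $b_0$ is a large constant. Since $|(f^n)_*\varphi|\lesssim M^n$, this changes $E_n(\varphi)$ by $O(\|S\|)$. We keep the value of $\beta$. Now $S$ is smooth and supported in $X_7^-$, and it vanishes on a fixed neighbourhood of $L_\infty\cap X_1^+$. By Lemma \ref{l_energy} and \eqref{e_Theta},
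\begin{equation}\label{e_S}
\|\ddc S\|\leq\beta,\qquad\|\ddc S\|_\infty\lesssim\beta e^{8b_0n},\qquad\|\Theta'S\|_{L^2}\lesssim\|S\|+n\beta.
\end{equation}

\smallskip\noindent
{\it Step 2. An identity.}
Let $\nu_i:=(f^i)_*\ddc\varphi$ and $\nu'_j:=(f^j)^*\ddc S$. Suppose that we are given regular horizontal currents $\Psi_i$ and regular vertical currents $\Psi'_j$, for $0\leq i,j\leq n$, such that
$$\ddc\Psi_i=\nu_i,\qquad\langle\Psi_i,T_+\rangle=0,\qquad\ddc\Psi'_j=\nu'_j.$$
Define $A_0:=\varphi-\Psi_0$, $B_0:=S-\Psi'_0$ and, for $i,j\geq1$,
$$A_i:=f_*\Psi_{i-1}-\Psi_i,\qquad B_j:=f^*\Psi'_{j-1}-\Psi'_j.$$
These currents are $\ddc$-closed, and $\langle A_i,\omega\rangle=\langle A_i,T_+\rangle=0$ by \eqref{e_inv}. We have
$$(f^n)_*\varphi=\Psi_n+\sum_{i\leq n}(f^{n-i})_*A_i,\qquad(f^{n-i})^*S=\Psi'_{n-i}+\sum_{j\leq n-i}(f^{n-i-j})^*B_j.$$
Lemma \ref{l_pair} then gives
\begin{equation}\label{e_main}
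E_n(\varphi)=\int\Psi_n\wedge S+\sum_{i=0}^n\int A_i\wedge\Psi'_{n-i}-2\Re\sum_{i+j\leq n}(U^{n-i-j}\Theta A_i,\Theta'B_j).
\end{equation}

\smallskip\noindent
{\it Step 3. The case $|a|<1$.}
We may normalize $\varphi$ so that $\|\nu_0\|\leq1$. Take for $\Psi_i$ the currents that Proposition \ref{p_orbit} associates with $\nu_0$. Take for $\Psi'_j$ the product by $\beta$ of the currents that it associates with $f^{-1}$ and $\nu'_0/\beta$. If $\beta=0$, take $\Psi'_j=0$.

Call {\it piece of level $l$} a positive current satisfying \eqref{e_level} or its vertical analogue. For $1\leq i\leq n$, let $2^{v(i)}$ be the largest power of 2 dividing $i$, and put $v(0):=L$. At most $2n2^{-l}$ indices satisfy $v(i)=l$, so
\begin{equation}\label{e_sum}
\sum_{i=0}^n4^{v(i)}\lesssim n^2.
\end{equation}
By property 2, the terms of level $l>v(i)$ cancel in $A_i$. So $A_i$ is a signed sum of a current with bounded norm $|\cdot|$ and of at most four pieces of each level $l\leq v(i)$. The same holds for $B_j/\beta$ when $j\geq1$, and for $(B_0-S)/\beta$.

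By Lemma \ref{l_piece}, the first term of \eqref{e_main} is bounded by a constant times
$$\|S\|+\sum_{l\leq L}2^l(\|S\|+2^l\beta)\lesssim n\|S\|+n^2\beta.$$

For the second term, let $P$ be a horizontal piece of level $l$ and $P'$ a vertical piece of level $l'$. The vertical version of Lemma \ref{l_piece} gives $\int P\wedge P'\lesssim4^{l'}$, while \eqref{e_level} gives $\int P\wedge P'\lesssim\exp(c2^l-2^{l'})$. Use the first bound when $2^{l'}\leq2c2^l$ and the second one otherwise. The sum over $l'$ is then $O(4^l)$. The terms with bounded norm $|\cdot|$ are paired with currents of bounded mass. Hence $|\int A_i\wedge\Psi'_{n-i}|\lesssim\beta4^{v(i)}$, and the second term is $O(n^2\beta)$ by \eqref{e_sum}.

For the third term, consider the two families of vectors in $L^2$
$$\xi_i:=U^{-i}\Theta A_i,\qquad\xi'_j:=\beta^{-1}U^{j-n}\Theta'B_j,$$
where $B_0$ is replaced by $B_0-S$ in the definition of $\xi'_0$. The second family is omitted if $\beta=0$. The last sum in \eqref{e_main} equals
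\begin{equation}\label{e_third}
\Big(\sum_i\xi_i,U^{-n}\Theta'S\Big)+\beta\sum_{i+j\leq n}(\xi_i,\xi'_j).
\end{equation}
Give $\xi_i$ the time $i$ and the level $v(i)$, and give $\xi'_j$ the time $n-j$ and the level $v(j)$. By Lemma \ref{l_piece} and \eqref{e_Theta}, a vector $\xi$ of time $t$ and level $l$ satisfies
$$\|\xi\|_{L^2}\lesssim2^l,\qquad\|U^t\xi\|_\infty\lesssim\exp(c2^l).$$
Say that two vectors, of times $t,t'$ and levels $l,l'$, are {\it close} if $|t-t'|\leq c_12^{\max(l,l')}$. If the constant $c_1$ is large, \eqref{e_decay} shows that the product of two vectors which are not close is $O(|a|^{|t-t'|/6})$. So for a given vector, the absolute values of all such products add up to $O(1)$.

In one family, the times of the vectors of level $l$ are at least $2^l$ apart. Each of these vectors is thus close to a bounded number of the others. Expanding the square of the norm, we obtain
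\begin{equation}\label{e_ortho}
\Big\|\sum_{\xi\in H}\xi\Big\|_{L^2}\lesssim2^l\sqrt{\#H}
\end{equation}
for every set $H$ of vectors of level $l$ in one family. In particular, $\|\sum_i\xi_i\|_{L^2}\lesssim\sum_{l\leq L}(n2^l)^{1/2}\lesssim n$. By \eqref{e_S}, the first term of \eqref{e_third} is $O(n\|S\|+n^2\beta)$.

In the double sum of \eqref{e_third}, the pairs which are not close contribute $O(n)$. Group the close pairs according to their member $\xi$ of higher level, choosing the first family in case of a tie. If $\xi$ has level $l$, it has $O(2^{l-l'})$ partners of level $l'\leq l$. By \eqref{e_ortho}, its group contributes at most a constant times
$$2^l\sum_{l'\leq l}2^{l'}2^{(l-l')/2}\lesssim4^l.$$
By \eqref{e_sum}, the double sum is $O(n^2)$. This settles the case $|a|<1$.

\smallskip\noindent
{\it Step 4. The case $|a|\geq1$.}
Here we take $\Psi_i:=\Lambda\nu_i$ and $\Psi'_j:=\Lambda'\nu'_j$. The Lebesgue density of $\nu_i$ is $O(|a|^{-2i})$. For $i\geq1$, its support meets $X_1^-$ within a fixed compact subset of $\C^2$. So its density with respect to $\omega^2$ is also $O(|a|^{-2i})$ on $X_1^-$. In particular, the mass of $\nu_{\lfloor i/2\rfloor}$ outside $W_1^-$ is $O(|a|^{-i})$. The remaining mass is within $O(2^{-i/2})$ of $I_-$ at time $i$. With $\kappa:=\max(|a|^{-1},2^{-1/2})\leq1$, Lemma \ref{l_solve} and \eqref{e_Theta} give
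$$|\Psi_i|+|A_i|+\|\Theta A_i\|_{L^3(\C^2)}\lesssim\kappa^i.$$
Since $\|\Psi'_j\|\lesssim\beta$, the first two terms of \eqref{e_main} are $O(\|S\|+\beta\sum_{i\leq n}\kappa^i)$.

We claim that
\begin{equation}\label{e_B}
\|\Theta'B_0\|_{L^{3/2}(\C^2)}\lesssim\|S\|+n\beta,\qquad\|\Theta'B_j\|_{L^{3/2}(\C^2)}\lesssim\beta\quad(j\geq1).
\end{equation}
The currents $S$, $\nu'_j$ and $f^*\Psi'_j$ vanish on a fixed neighbourhood of $L_\infty\cap X_1^+$. So on a fixed neighbourhood of $L_\infty\cap X_3^+$, the current $B_j=-\Psi'_j$ has $\Cc^1$ norm $O(\beta)$. The kernel of $\Theta'$ is smooth off the diagonal, and $\Theta'B_j$ vanishes on $W_4^+$. Hence $\Theta'B_j$ is bounded near $L_\infty$ by a constant times $\beta+\|B_j\|$. This controls the norms in \eqref{e_B} outside a fixed compact subset of $\C^2$.

On that compact set we use \eqref{e_Theta} with $q=3/2$, together with \eqref{e_S} for the term $\Theta'S$. Indeed, $\Psi'_j$ has $L^{3/2}$ norm $O(\beta)$ by \eqref{e_RQ}. The same is true for $f^*\Psi'_j$ on $X_3^+$, because its support there lies in a fixed compact subset of $\C^2$, where $f$ is a diffeomorphism. This proves \eqref{e_B}.

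By \eqref{e_Holder}, the third term of \eqref{e_main} is bounded by a constant times
$$(\|S\|+n\beta)\sum_{i\leq n}\kappa^i|a|^{-(n-i)/3}+\beta\sum_{i+j\leq n}\kappa^i|a|^{-(n-i-j)/3}.$$
If $|a|=1$, this is $O(n\|S\|+n^2\beta)$. If $|a|>1$, then $\kappa<1$, the first sum tends to 0 exponentially fast and the second one is bounded. In that case $E_n(\varphi)=O(\|S\|+\beta)$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{th_stable}.}
Choose $n\geq1$ with $1\leq d^n\epsilon<d$, and let $F$ be the closure of $\{G^+\leq d\}$. The current $S_n:=d^n(f^n)_*S$ on $\C^2$ is supported in $F$, so it is a positive current on $\P^2\setminus I_+$. Its $\ddc$ has mass at most $d$. By Lemma \ref{l_ext}, it extends by 0 to $\P^2$, with $\|\ddc S_n\|\leq2d$.

By \eqref{e_Jensen}, $S$ has no mass at $I_+$. Hence $S=d^{-n}(f^n)^*S_n$ on $\P^2$. As $g^-$ is bounded on $F$, formula \eqref{e_inv} gives
$$\langle S_n,T_-\rangle=\langle S,T_-\rangle=1+O(\epsilon),\qquad\|S_n\|=\langle S_n,T_-\rangle+O(1)=O(1).$$
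Apply Theorem \ref{th_equi} to $S_n$. Since $d^{-n}\leq\epsilon$ and $n\lesssim|\log\epsilon|$, both estimates follow.
\hfill$\square$

\section{Optimality and Nevanlinna currents} \label{s_sharp}

We show in this section that the above estimates are attained, and we apply them to holomorphic curves.

\begin{proposition}\label{p_sharp}
There is $c>0$ such that, for every small $\epsilon>0$, some positive current $S$ of mass $1$ on $\overline K_+$ satisfies $\|\ddc S\|\leq\epsilon$ and $\dist(S,T_+)\geq c\epsilon$. If $f$ has an attracting cycle, one can obtain $\dist(S,T_+)\geq c\epsilon(\log\epsilon)^2$.
\end{proposition}
\begin{proof}
For the first assertion, take $S=(1+\epsilon h)T_+$, where $h$ is a fixed smooth function with small $\Cc^2$ norm, $hT_+\neq0$ and $\int hT_+\wedge\omega=0$.

For the second one, we can replace $f$ by an iterate and assume that it has an attracting fixed point. Choose coordinates $x$ centered at this point such that $\|f(x)\|\leq\lambda\|x\|$ on the unit ball, with $0<\lambda<1$. Let $\rho$ be a smooth probability density supported in $(-1,0)$. Put $\ell:=\log\|x\|$ and
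$$\gamma(s):=\frac12\int\max(t-s,0)^2\rho(t)dt,\qquad S_1:=-\gamma'(\ell)\,\ddc\ell,\qquad S_2:=\gamma''(\ell)\,d\ell\wedge d^c\ell.$$
The currents $S_1,S_2$ are positive and compactly supported in the unit ball, and $S_2-S_1=\ddc\gamma(\ell)$. By Crofton's formula, $S_1$ is an average of the currents $\log^+(e^t/\|x\|)[D]$, where $D$ is a line through 0 and $t$ has density $\rho$. So $\ddc S_2=\ddc S_1$ is a measure of mass at most 2.

Choose smooth probability measures $\mu_0$ and $\mu_1$ with compact supports in $\{\ell<-1\}$ and in $\C^2\setminus K_+$ respectively. Lemma \ref{l_solve} provides a smooth form $\varphi$, vanishing near $I_+$, with $\ddc\varphi=\mu_0-\mu_1$ and $\langle T_+,\varphi\rangle=0$. Then
\begin{equation}\label{e_lower}
\big\langle(f^n)^*(S_2-S_1),\varphi\big\rangle=\int\gamma(\ell)\circ f^n\,d\mu_0\geq\frac12n^2(\log\lambda)^2.
\end{equation}
The two currents $T_++d^{-n}(f^n)^*S_k$, $k=1,2$, are supported on $\overline K_+$. They have the same mass, which is at least 1 and is bounded by \eqref{e_inv}. After normalization, their $\ddc$ have mass at most $2d^{-n}$ and their mutual distance is $\gtrsim n^2d^{-n}$. So one of them is at distance $\gtrsim n^2d^{-n}$ from $T_+$. Take the least $n$ with $2d^{-n}\leq\epsilon$.
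\end{proof}

Inequality \eqref{e_lower} also shows that the factor $n^2$ in Theorem \ref{th_equi} is optimal. For an individual map with $|a|\leq1$ and no attracting cycle, we have not determined the exact order between $\epsilon$ and $\epsilon(\log\epsilon)^2$.

Let $\phi$ be a holomorphic map from a neighbourhood of the disc $\{|\xi|\leq r\}$ to $K_+$. Put
$$T(r,\varphi):=\int\log^+\frac{r}{|\xi|}\,\phi^*(\varphi),\qquad T(r):=T(r,\omega).$$

\begin{corollary}\label{c_Nev}
There is a constant $C$, depending only on $f$, such that
$$\big|T(r,\varphi)-T(r)\langle T_+,\varphi\rangle\big|\leq C\|\varphi\|_{\Cc^2}\log^2\big(2+T(r)\big).$$
If $|a|>1$, the left side is at most $C\|\varphi\|_{\Cc^2}$.
\end{corollary}
\begin{proof}
This is clear if $T(r)<4$. Otherwise, apply Theorem \ref{th_stable} with $\epsilon=2/T(r)$ to the current $T(r)^{-1}\phi_*(\log^+(r/|\xi|))$.
\end{proof}

Applied to $f^{-1}$, the last assertion gives a bounded error for every unstable manifold of a map with $|a|<1$. In general the error term cannot be reduced, even for a single curve and a single test form.

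\begin{proposition}
Let $f(z,w)=(z^2-aw,z)$ with $0<|a|<1$. There are an entire curve $\phi:\C\to K_+$ and a smooth form $\varphi$ with $\langle T_+,\varphi\rangle=0$ such that
$$\limsup_{r\to\infty}\frac{|T(r,\varphi)|}{\log^2T(r)}>0.$$
\end{proposition}
\begin{proof}
The multipliers $\pm\sqrt{-a}$ at the origin are distinct and have the same modulus $\lambda<1$, so there is no resonance. By Poincar\'e's linearization theorem, there is a biholomorphism $x$ from the basin of the origin onto $\C^2$ with $\|x\circ f\|=\lambda\|x\|$. Use these coordinates to construct $S_1,S_2,\varphi$ as above.

Since $\ell\circ f=\ell+\log\lambda$ and $\gamma''=1$ near $-\infty$, the form $\psi:=f^*S_2-S_2$ is smooth. Write $\varphi$ as a difference of two smooth positive forms vanishing near $I_+$, and apply to them the last assertion of Theorem \ref{th_equi} for $f^{-1}$, with $\psi$ as test form. As $\langle T_+,\varphi\rangle=0$, we get $\langle(f^m)^*\psi,\varphi\rangle=O(1)$. Summing over $m<n$ gives $\langle(f^n)^*S_2,\varphi\rangle=O(n)$. By \eqref{e_lower}, $|\langle(f^n)^*S_1,\varphi\rangle|\gtrsim n^2$ for large $n$.

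For a unit vector $v$, let $T_v$ refer to the entire curve $\phi_v(\xi):=x^{-1}(\xi v)$. Then $\langle(f^n)^*S_1,\varphi\rangle$ is the average of $T_v(e^t\lambda^{-n},\varphi)$ over $v$ and $t$. The image by $\phi_v$ of the disc of radius $\lambda^{-n}$ lies in $f^{-n}\{\|x\|\leq1\}$, where $\log(1+|z|+|w|)\lesssim d^n$. Jensen's formula gives $T_v(\lambda^{-n})\lesssim d^n$. By Corollary \ref{c_Nev}, the functions
$$h_n(v):=n^{-2}\sup_{-1\leq t\leq0}|T_v(e^t\lambda^{-n},\varphi)|$$
are uniformly bounded. Their averages stay away from 0, so Fatou's lemma gives a vector $v$ with $\limsup h_n(v)>0$. As $\log T_v(\lambda^{-n})\lesssim n$, the curve $\phi_v$ has the required property.
\end{proof}

\section{Rigidity for closed currents of order zero} \label{s_signed}

In this last section we drop positivity. Masses and distances in $\C^2$ are now Euclidean. A positive closed $(1,1)$-current on $\P^2$ has mass $O(r^2)$ on the ball of radius $r$, so it satisfies the growth condition below.

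\begin{theorem}\label{th_signed}
Let $S$ be a closed $(1,1)$-current of order $0$ on $\C^2$, supported on $\partial K_+$. Assume that its mass on the ball of center $0$ and radius $r$ is $O(r^{2+\epsilon})$ for every $\epsilon>0$. Then $S$ is a multiple of $T_+$.
\end{theorem}
\begin{proof}
We may assume that $S$ is real. Write $S=\ddc u$, with $u\in L^1_{loc}$ pluriharmonic off $\partial K_+$. For $R$ large, the domain $V:=\{|z|>\max(R,|w|)\}$ does not meet $K_+$. Every pluriharmonic function on $V$ has an expansion
\begin{equation}\label{e_Laurent}
m\log|z|+\Re\sum_{i\in\Z,\ j\geq0}c_{ij}z^iw^j,
\end{equation}
in which the terms with $i\geq0$ add up to an entire function. For $G^+$ we have $m=1$. Subtracting from $u$ a multiple of $G^+$ and a pluriharmonic function on $\C^2$, we may assume that $u(z,w)\to0$ as $z\to\infty$, for every $w$. We will show that $u=0$.

For almost every complex line $D$ in a given direction, $\mu_D:=\ddc(u_{|D})$ is a measure on $D\cap\partial K_+$. The integral of the measures $|\mu_D|$ over these lines is bounded by a constant times the total variation $|S|$. This follows by regularizing $u$ and applying Fubini's theorem and Fatou's lemma. Write $\mu_w$ for the measure on $\C\times\{w\}$. Then, for almost every $w$ and every $\epsilon>0$,
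\begin{equation}\label{e_slice}
u(z,w)=\int\log|z-\zeta|\,d\mu_w(\zeta),\qquad\int_{1\leq|w|\leq r}\|\mu_w\|\frac{i\,dw\wedge d\overline w}{|w|^2}\leq C_\epsilon r^\epsilon.
\end{equation}

\smallskip\noindent
{\it Step 1. The function $u$ vanishes off $K_+$.}
Put $u_n:=u\circ f^{-n}$, $w_n:=w\circ f^{-n}$ and
$$V_\rho:=\{3\rho<|z|<4\rho,\ \rho<|w|<2\rho\}\subset V,$$
where $n\geq1$, $\rho\geq\rho_0$ and $\rho_0$ is large. The set $\{|z|\leq4\rho,\ |w|\geq\rho/2\}$ is sent by every $f^{-n}$ into a small neighbourhood of $I_+$, so $|w_n|\geq1$ on it. For fixed $z$ with $|z|\leq4\rho$, the function $w_n$ is a polynomial of degree $d^n$ in $w$ whose zeros lie in $\{|w|<\rho/2\}$. Hence $|w\,\partial_ww_n/w_n|\geq\frac23d^n$ on $V_\rho$. So the image by $w_n$ of the measure $|w|^{-2}i\,dw\wedge d\overline w$ on $\{\rho<|w|<2\rho\}$ is bounded by a constant times the same measure on $\{1\leq|w|\leq\rho^{Cd^n}\}$.

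The points of $f^{-n}(V_\rho)$ have norm at most $\rho^{Cd^n}$. Within distance 1 of them, $\|Df^n\|\leq\rho^{Cd^{2n}}$, for a larger constant $C$. As $V_\rho$ is at distance at least 1 from $K_+$, these points are at distance at least $\rho^{-Cd^{2n}}$ from $K_+$. So \eqref{e_slice} gives $|u_n|\lesssim d^{2n}\log\rho\,\|\mu_{w_n}\|$ almost everywhere on $V_\rho$, and then, for every $\epsilon>0$,
\begin{equation}\label{e_mean}
\text{the mean of }|u_n|\text{ on }V_\rho\text{ is at most }C_\epsilon\,\rho^{\epsilon d^n}.
\end{equation}

Fix $n$, take $\epsilon<d^{-n}$ and let $\rho\to\infty$. Computing Fourier coefficients on tori, we see that $c_{ij}=0$ for $i+j>0$ in the expansion \eqref{e_Laurent} of $u_n$. So $u_n-m\log|z|$ is pluriharmonic on the bidisc $\{|1/z|<1/R,\ |w/z|<1\}$ centered at $I_-$. As $z\to\infty$ we have $f^n(z,0)\to I_-$ and $u_n(f^n(z,0))\to0$. Hence $m=0$ and $u_n(I_-)=0$.

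Now use \eqref{e_mean} with $\rho=\rho_0$. The tori $\{|z|=s,\ |w|=t\}$ in $V_{\rho_0}$ are distinguished boundaries of bidiscs centered at $I_-$, with radii bounded below. Poisson's formula gives $|u_n(y)|\leq C_\epsilon\rho_0^{\epsilon d^n}\dist(y,I_-)$ on a fixed neighbourhood of $I_-$ in $\P^2$. If $x\notin K_+$, then for large $n$ we have $\dist(f^n(x),I_-)\lesssim\|f^{n-1}(x)\|^{-1}\leq\exp(-c_xd^n)$, with $c_x>0$. Taking $\epsilon$ small and letting $n\to\infty$, we obtain $u(x)=u_n(f^n(x))=0$.

\smallskip\noindent
{\it Step 2. The function $u$ vanishes everywhere.}
Call a unit vector $v$ {\it interior} at $x$ if $K_+$ contains a disc $\{x+\xi v:|\xi|\leq r\}$ with $r>0$. If $x\in\partial K_+$, the interior vectors at $x$ form a set of measure 0. This is an argument of Sibony and Wong \cite{SW}. Otherwise, one radius $r$ would serve for a compact set $E$ of vectors of positive measure. The maps $f^n$ are uniformly bounded on compact subsets of $K_+$, so their homogeneous parts of degree $j$ at $x$ would be $O(r^{-j})$ on $E$. By the Bernstein--Walsh inequality they would be $O(C^j)$ on the unit sphere. Then $(f^n)$ would be bounded near $x$, which is impossible.

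By Fubini's theorem, we can fix a vector $v$, not parallel to the $w$-axis, which is interior only at an $|S|$-negligible set of points. For almost every line $D$ parallel to $v$, the measure $\mu_D$ is then carried by the boundary of $K_+\cap D$ in $D$. By Step 1, $u_{|D}$ has compact support, so $\mu_D$ annihilates harmonic polynomials. The compact set $K_+\cap D$ has connected complement, by the maximum principle for $G^+$. The Walsh--Lebesgue theorem \cite[Ch.~II]{G} says that harmonic polynomials are uniformly dense in the continuous functions on the boundary of such a set. So $\mu_D=0$ and $u_{|D}=0$. Hence $u=0$.
\end{proof}

\begin{remark}\rm
Theorem \ref{th_signed} fails for $\ddc$-closed currents, for every $f$. The current $\dbar(\partial_zG^+\,dw)$ is $\ddc$-closed and non-zero, and its coefficients are constant multiples of coefficients of $T_+$. It has no term in $dz\wedge d\overline z$, so it is not a multiple of $T_+$. One cannot replace $\partial K_+$ by $K_+$ when the latter has interior points, since the $\ddc$ of a bump function would be a counterexample. We do not know whether the growth condition can be removed.
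\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} Bedford E., Smillie J., Polynomial diffeomorphisms of $\C^2$. III. Ergodicity, exponents and entropy of the equilibrium measure, {\it Math. Ann.} {\bf 294} (1992), 395--420.

\bibitem{BBR} Bianchi F., Boymurodov S., Rakhimov K., Convergence towards Green currents and supports of measures of large entropy on K\"ahler manifolds, arXiv:2606.08746.

\bibitem{BD} Bianchi F., Dinh T.-C., Every complex H\'enon map is exponentially mixing of all orders and satisfies the CLT, {\it Forum Math. Sigma} {\bf 12} (2024), e4.

\bibitem{DEE} Dabbek K., Elkhadhra F., El Mir H., Extension of plurisubharmonic currents, {\it Math. Z.} {\bf 245} (2003), 455--481.

\bibitem{dTDK} de Th\'elin H., Dinh T.-C., Kaufmann L., Quantitative dynamics of complex H\'enon maps, arXiv:2609.36105.

\bibitem{D} Dinh T.-C., Decay of correlations for H\'enon maps, {\it Acta Math.} {\bf 195} (2005), 253--264.

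\bibitem{DS2} Dinh T.-C., Sibony N., Super-potentials of positive closed currents, intersection theory and dynamics, {\it Acta Math.} {\bf 203} (2009), 1--82.

\bibitem{DS} Dinh T.-C., Sibony N., Rigidity of Julia sets for H\'enon type maps, {\it J. Mod. Dyn.} {\bf 8} (2014), 499--548. arXiv:1301.3917.

\bibitem{FS1} Forn\ae ss J.-E., Sibony N., Complex dynamics in higher dimensions, in {\it Complex potential theory (Montreal, 1993)}, Kluwer, 1994, 131--186.

\bibitem{FS2} Forn\ae ss J.-E., Sibony N., Harmonic currents of finite energy and laminations, {\it Geom. Funct. Anal.} {\bf 15} (2005), 962--1003.

\bibitem{G} Gamelin T.W., {\it Uniform algebras}, Prentice-Hall, 1969.

\bibitem{SW} Sibony N., Wong P.-M., Some results on global analytic sets, in {\it S\'eminaire Lelong--Skoda 1978/79}, Lecture Notes in Math. {\bf 822}, Springer, 1980, 221--237.

\bibitem{T} Taylor M.E., {\it Partial differential equations III}, Springer, 1996.

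\bibitem{V} Vigny G., Rigidity of the Julia set for H\'enon--Sibony maps, arXiv:2605.20935.

\end{thebibliography}
\end{document}
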